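# Characteristic cycles and a sharp length bound for coadmissible $\widehat{\mathcal D}$-modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reichardt proved that the extension of a holonomic $\mathcal D$-module to a coadmissible $\widehat{\mathcal D}$-module has finite length, on a quasi-compact smooth rigid space over a discretely valued field. We show that this length is at most the total multiplicity of the characteristic cycle. The bound needs neither discreteness nor quasi-compactness. To prove it, we construct characteristic cycles for a Serre subcategory of coadmissible modules in every dimension. We also show that the extension of a simple holonomic module can have arbitrarily large length.

## 1. Introduction

Let $K$ be a complete nonarchimedean field of mixed characteristic $(0,p)$. The valuation need not be discrete. Let $X$ be a smooth rigid $K$-space of pure dimension $d\ge1$, quasi-separated and quasi-paracompact.

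Write $\mathcal D_X$ for the sheaf of finite order differential operators, $\widehat{\mathcal D}_X$ for the sheaf "D-cap" of Ardakov–Wadsley [AW], and $\mathcal C_X$ for the category of coadmissible $\widehat{\mathcal D}_X$-modules. A coherent $\mathcal D_X$-module $\mathcal M$ has an extension $E_X\mathcal M=\widehat{\mathcal D}_X\otimes_{\mathcal D_X}\mathcal M$ in $\mathcal C_X$. We write $\ell$ for length, in $\mathcal C_X$ or among coherent $\mathcal D_X$-modules.

A *cycle* is a locally finite sum $z=\sum m_Z[Z]$ of $d$-dimensional irreducible closed analytic subsets of $T^*X$, with integers $m_Z\ge0$. Put $|z|=\sum m_Z\le\infty$. A holonomic $\mathcal D_X$-module $\mathcal M$ has its usual characteristic cycle $\mathrm{CC}(\mathcal M)$, locally the cycle of $\operatorname{gr}\mathcal M$ for a good filtration.

### Previously known results

- Ardakov–Bode–Wadsley [ABW] showed that $E_X$ sends holonomic modules to weakly holonomic ones, and that weakly holonomic modules can have infinite length.
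- Hallopeau [H1, H2] constructed characteristic cycles for coadmissible modules on curves, starting from a smooth formal model over a discrete valuation ring. He bounded lengths by their multiplicities. His construction is restricted to dimension one.
- Reichardt [R] proved, in every dimension, that $E_X\mathcal M$ has finite length if $\mathcal M$ is holonomic, $K$ is discretely valued and $X$ is quasi-compact. His proof uses Hilbert polynomials of reductions, after choosing a covering and embeddings into polydiscs.

### New results

**Theorem A.** *For every holonomic $\mathcal D_X$-module $\mathcal M$,*
$$\ell(\mathcal M)\le \ell(E_X\mathcal M)\le|\mathrm{CC}(\mathcal M)|.$$
*In particular, $E_X\mathcal M$ has finite length if $X$ is quasi-compact, or if $(X,\mathcal M)$ is the analytification of a smooth algebraic variety with a holonomic $\mathcal D$-module.*

This contains Reichardt's theorem, extends it to fields such as $\mathbb C_p$ and to spaces that are not quasi-compact, and gives an intrinsic bound. The bound is attained: for $\mathcal O[1/(x_1\cdots x_d)]$ on the polydisc, all three numbers equal $2^d$.

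Theorem A follows from a result that assumes no underlying $\mathcal D_X$-module. In §3 we attach a characteristic variety to every coadmissible module on a coordinate chart. We call the module *microholonomic* if this variety locally has dimension at most $d$.

**Theorem B.** *The microholonomic modules form a Serre subcategory of $\mathcal C_X$. Each such module $\mathcal N$ has a cycle $\mathrm{CC}(\mathcal N)$, compatible with restriction to admissible opens, such that:*

1. *$\mathrm{CC}$ is additive in short exact sequences.*
2. *$\mathrm{CC}(\mathcal N)=0$ only if $\mathcal N=0$.*
3. *$\ell(\mathcal N)\le|\mathrm{CC}(\mathcal N)|$, and this number is finite if $X$ is quasi-compact.*
4. *If $\mathcal M$ is holonomic, then $E_X\mathcal M$ is microholonomic and $\mathrm{CC}(E_X\mathcal M)=\mathrm{CC}(\mathcal M)$.*

There is no upper bound in terms of $\ell(\mathcal M)$ alone. Even for simple modules, the linear growth of our bound cannot be improved.

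**Theorem C.** *Let $X$ be the closed unit disc, and let $r\ge2$ with $p\nmid r-1$. There is a simple holonomic $\mathcal D_X$-module $\mathcal M$ with $|\mathrm{CC}(\mathcal M)|=2r$ and $\ell(E_X\mathcal M)\ge r$.*

We make no claim about the different notion of holonomicity in [B2].

### Method

We define multiplicities as dimensions of de Rham cohomology twisted by $\exp(-f/p^n)$, where $n\gg0$ and $df$ is transversal to the characteristic variety. Test functions of this kind come from microlocal Morse theory [KS], and the large parameter is modelled on Witten's deformation [W]. A Gauss–Manin connection makes these dimensions constant along each component. A Noether normalisation by a gradient map gives additivity and non-vanishing.

Theorem C uses $p$-adic Liouville numbers, whose relevance to $\widehat{\mathcal D}$-modules was shown by Bitoun–Bode [BB].

## 2. Preliminaries

A *chart* is an affinoid open $U=\operatorname{Sp}A$ of $X$ with functions $x_1,\dots,x_d$ whose differentials form a basis of $\Omega^1(U)$. Let $\partial_i$ be the dual derivations and $\xi_i$ their symbols. Reduced affinoid algebras carry the supremum norm. For $g=\sum a_\alpha\xi^\alpha\in A\langle\xi\rangle$ put
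$$g^{(n)}=\sum a_\alpha(p^n\partial)^\alpha,\qquad \|g^{(n)}\|=\|g\|=\max|a_\alpha|.$$
Let $\kappa$ bound the operator norms of the $\partial_i$ on $A$. When $\kappa|p|^n<1$, these series form a Banach algebra $D_n(U)$, with unit ball $D_n(U)^\circ$. The Leibniz rule gives
$$\|g^{(n)}h^{(n)}-(gh)^{(n)}\|\le\kappa|p|^n\|g\|\|h\|.\tag{1}$$
We write $O(p^n)$ for a term of norm at most $|p|^n$ times a constant independent of $n$.

We use the following foundational facts. See [ST, §3], [AW, §§6–9] and [ABW, §3], and see [B1, §§2, 6] for general $K$. Throughout, $n\gg0$.

- **(F1)** $\widehat{\mathcal D}(U)=\varprojlim D_n(U)$ is a Fréchet–Stein presentation. In particular, $D_n(U)$ is noetherian and flat over $\widehat{\mathcal D}(U)$.
- **(F2)** For $\mathcal N\in\mathcal C_X$, the module $N_n(U)=D_n(U)\otimes_{\widehat{\mathcal D}(U)}\mathcal N(U)$ is a finitely generated Banach module and is exact in $\mathcal N$. If $\mathcal N|_U\ne0$, then $N_n(U)\neq0$ for $n\gg0$.
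- **(F3)** For a chart $V\subset U$ we have $N_n(V)=D_n(V)\otimes_{\widehat{\mathcal D}(U)}\mathcal N(U)$. The sheaf $\mathcal N$ has no higher Čech cohomology for finite affinoid coverings of $U$.
- **(F4)** $E_X$ is exact and faithful. If $\mathcal M|_U$ is associated with a finitely generated $\mathcal D(U)$-module $M$ and $\mathcal N=E_X\mathcal M$, then $N_n(U)=D_n(U)\otimes_{\mathcal D(U)}M$.

These constructions commute with finite extensions of $K$. A point with residue field $L$ is treated as a rational point after extending scalars to $L$, and dimensions at that point are taken over $L$.

**Lemma 2.1.** *Let $\alpha_n:E_1\to E_0$ be bounded maps of Banach spaces converging in norm to $\alpha$.*

*(a) If $\alpha$ is onto, there is $R\ge1$ such that, for $n\gg0$, every $v$ has an $\alpha_n$-preimage of norm at most $R\|v\|$.*

*(b) Let $\beta_n:E_2\to E_1$ converge in norm to $\beta$, with $\alpha_n\beta_n=0$. If $\ker\alpha=\operatorname{im}\beta$ and $\dim\operatorname{coker}\alpha=m<\infty$, then $\dim\operatorname{coker}\alpha_n=m$ for $n\gg0$.*

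*Proof.* Part (a) is the open mapping theorem followed by successive approximation.

For (b), choose a complement $Q$ of $\operatorname{im}\alpha$. Extend $\alpha$ and $\alpha_n$ to $E_1\oplus Q$ by the inclusion of $Q$. The extended maps are onto by (a), so it suffices to show that the extended $\alpha_n$ has kernel $\operatorname{im}\beta_n$.

Suppose $\alpha_nu=0$. The open mapping theorem for $\alpha$ and $\beta$ gives $w$ with
$$\|w\|\le R'\|u\|,\qquad \|u-\beta w\|\le R'\|\alpha-\alpha_n\|\|u\|,$$
where $R'$ is independent of $n$ and $u$. For $n\gg0$, the element $u-\beta_nw$ of $\ker\alpha_n$ has norm at most $\|u\|/2$. Iterating gives $u\in\operatorname{im}\beta_n$. ∎

## 3. The characteristic variety

Let $\mathcal N\in\mathcal C_X$ and let $U=\operatorname{Sp}A$ be a chart. A *cone* in $T^*U$ is the zero set of a homogeneous ideal of $A[\xi]$, viewed as a reduced rigid space.

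**Definition.** A homogeneous $g\in A[\xi]$ is *negligible* if the spectral radius of $g^{(n)}$ on the Banach space $N_n(U)$ tends to $0$ as $n\to\infty$. Let $\mathrm{Ch}_U(\mathcal N)$ be the cone cut out by the negligible elements. We call $\mathcal N$ *microholonomic* if $X$ has an admissible covering by charts $U$ with $\dim\mathrm{Ch}_U(\mathcal N)\le d$.

**Lemma 3.1.** *Let $g_1,\dots,g_r$ be negligible and let $c\in K^\times$. For $n\gg0$, the topology of $N_n(U)$ is defined by a norm with*
$$\|Pv\|\le|p|^{-1}\|P\|\|v\|\quad(P\in D_n(U)),\qquad \|g_j^{(n)}v\|\le|c|\|v\|.$$

*Proof.* Put $T_j=c^{-1}g_j^{(n)}$ and $D^\circ=D_n(U)^\circ$. For $n\gg0$, each $T_j$ is power-bounded on $N_n(U)$. By (1), we also have $[T_j,D^\circ]\subset D^\circ$ and $[T_i,T_j]\in D^\circ$.

Reordering products shows that the ring $\mathcal R$ generated by $D^\circ$ and the $T_j$ equals $\sum_\alpha D^\circ T_1^{\alpha_1}\cdots T_r^{\alpha_r}$. It therefore acts by uniformly bounded operators. Take the norm $v\mapsto\sup_{Q\in\mathcal R}\|Qv\|$. ∎

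**Lemma 3.2.**

*(a) Every homogeneous $g$ vanishing on $\mathrm{Ch}_U(\mathcal N)$ is negligible.*

*(b) If $V\subset U$ is a chart, with any coordinates, then $\mathrm{Ch}_V(\mathcal N)\subset\mathrm{Ch}_U(\mathcal N)|_V$.*

*(c) If $0\to\mathcal N'\to\mathcal N\to\mathcal N''\to0$ is exact, then $\mathrm{Ch}_U(\mathcal N)=\mathrm{Ch}_U(\mathcal N')\cup\mathrm{Ch}_U(\mathcal N'')$.*

*Proof.* (a) By the Nullstellensatz, $g^k=\sum a_jg_j$ with the $g_j$ negligible. By (1),
$$(g^{(n)})^k=\sum a_j^{(n)}g_j^{(n)}+O(p^n).$$
For the norms of Lemma 3.1 and $n\gg0$, this operator has norm at most a fixed constant times $|c|$. As $c$ is arbitrary, $g$ is negligible.

(b) Choose $k\ge0$ such that each $p^k\partial_i$ has coefficients of norm at most $1$ in the coordinates of $V$. Restriction extends to a contractive homomorphism $D_{n+k}(U)\to D_n(V)$. By (F3), $N_n(V)=D_n(V)\otimes_{D_{n+k}(U)} N_{n+k}(U)$.

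Let $g$ be negligible on $U$, of degree $e$, and fix $c\in K^\times$. Let $T$ be the image of $c^{-1}p^{-ke}g^{(n+k)}$ in $D_n(V)$. Then $T=c^{-1}(g|_V)^{(n)}+O(p^n)$. By Lemma 3.1, for $n\gg0$ the operator $T$ preserves the image $L$ of a suitable unit ball of $N_{n+k}(U)$.

The lattice $D_n(V)^\circ L$ is bounded and open in $N_n(V)$. It is stable under $T$, because $[T,D_n(V)^\circ]\subset D_n(V)^\circ$ for $n\gg0$. Hence it is stable under $c^{-1}(g|_V)^{(n)}$. So $g|_V$ is negligible.

(c) The sequence $0\to N'_n(U)\to N_n(U)\to N''_n(U)\to0$ is strictly exact. An operator $T\in D_n(U)$ that is power-bounded on the middle term is power-bounded on the outer terms.

Conversely, suppose it is power-bounded on the outer terms. Given $v$, lift the classes of $T^jv$ in $N_n''(U)$ to elements $w_j$ of norm at most a constant times $\|v\|$, with $w_0=v$. Then
$$T^kv=w_k+\sum_{j<k}T^{k-1-j}(Tw_j-w_{j+1}),$$
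and $Tw_j-w_{j+1}\in N'_n(U)$. So $T$ is power-bounded on the middle term.

Thus $g$ is negligible for $\mathcal N$ exactly when it is negligible for both $\mathcal N'$ and $\mathcal N''$. Now apply (a). ∎

By (b) and (c), the microholonomic modules form a Serre subcategory.

## 4. Twisted de Rham cohomology

Fix $\mathcal N$, a chart $U=\operatorname{Sp}A$, and a cone $\Lambda\supset\mathrm{Ch}_U(\mathcal N)$. Let $g_1,\dots,g_r$ be homogeneous generators of the ideal of $\Lambda$. They are negligible by Lemma 3.2(a).

For $f\in A$, call $x$ a *critical point* if $df_x\in\Lambda$. Define
$$\mathrm{DR}_n(U,f)=\bigl(\Omega^\bullet(U)\otimes_A\mathcal N(U),\ \nabla-p^{-n}df\wedge\bigr),\qquad \Phi_n(U,f)=H^d\,\mathrm{DR}_n(U,f).$$
These objects are independent of coordinates and functorial in $\mathcal N$. In coordinates, $\mathrm{DR}_n(U,f)$ is isomorphic to the Koszul complex of the commuting operators
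$$y_i=p^n\partial_i-\partial_i(f).$$
Replacing $f$ by $pf$ shifts $n$ by one and preserves the critical points. We may therefore arrange $|\partial_if|\le1$ whenever needed.

**Lemma 4.1.** *Suppose $|\partial_if|\le1$ and $n\gg0$. Every element of $D_n(U)$ is uniquely of the form $\sum y^\alpha a_\alpha$ with $a_\alpha\to0$. The cohomology of $\mathrm{DR}_n(U,f)$ is that of the Koszul complex of the $y_i$ on $N_n(U)$.*

*Proof.* For $m\ge n$, consider the map
$$A\langle\xi\rangle\to D_m(U),\qquad \sum a_\alpha\xi^\alpha\mapsto\sum(p^{m-n}y)^\alpha a_\alpha.$$
By (1), it differs by an operator of norm less than $1$ from the isometric bijection $g\mapsto g(x,\xi-p^{m-n}\partial f)^{(m)}$. So it is bijective. This proves the first claim and identifies $\widehat{\mathcal D}(U)$ with the entire series $\sum y^\alpha a_\alpha$.

On both $D_n(U)$ and $\widehat{\mathcal D}(U)$, left multiplication by the $y_i$ is therefore a regular sequence with quotient $A$. The two Koszul complexes are free resolutions of the same right module $A$. By the flatness in (F1),
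$$\mathrm{Tor}^{\widehat{\mathcal D}(U)}_*(A,\mathcal N(U))=\mathrm{Tor}^{D_n(U)}_*(A,N_n(U)).\qquad∎$$

In particular, $\Phi_n(U,f)=A\otimes_{D_n(U)}N_n(U)$, where the right action on $A$ is
$$b\cdot a=ab,\qquad b\cdot p^n\partial_i=\partial_i(f)b-p^n\partial_i(b).\tag{2}$$
For fixed $g\in A[\xi]$, this gives
$$\|b\cdot g^{(n)}-g(x,df)\,b\|\le \mathrm{const}\cdot|p|^n\|b\|.\tag{3}$$

**Lemma 4.2 (excision).**

*(a) If $f$ has no critical points, then $\mathrm{DR}_n(U,f)$ is acyclic for $n\gg0$.*

*(b) If $f$ has finitely many critical points, all in an affinoid subdomain $V$, then restriction $\Phi_n(U,f)\to\Phi_n(V,f)$ is an isomorphism for $n\gg0$.*

*Proof.* (a) Assume $|\partial_if|\le1$. The functions $\gamma_j=g_j(x,df)$ generate the unit ideal. So in $A[\xi]$ we can write
$$1=\sum(\xi_i-\partial_if)u_i+\sum b_jg_j.$$
On $N_n(U)\otimes\bigwedge^\bullet K^d$, the Koszul differential is $\delta=\sum y_i\varepsilon_i$, where $\varepsilon_i$ is exterior multiplication. Put $h=\sum u_i^{(n)}\iota_i$, where $\iota_i$ is contraction. By (1),
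$$\delta h+h\delta=\sum_iy_iu_i^{(n)}+\sum_{i,j}[u_j^{(n)},y_i]\iota_j\varepsilon_i=1-\sum b_j^{(n)}g_j^{(n)}+O(p^n).$$
Use the norm of Lemma 3.1 with $c$ small. For $n\gg0$, this operator is at distance less than $1$ from the identity. It is both invertible and null-homotopic, so the complex is acyclic.

(b) The sets $\{|\gamma_j|\le|c|\text{ for all }j\}$ form a neighbourhood basis of the finite critical set. So for small $c$, the affinoids $V$ and $U_j=\{|\gamma_j|\ge|c|\}$ cover $U$.

By (F3), the alternating Čech complex of this covering resolves $\mathrm{DR}_n(U,f)$. By (a) and Lemma 3.2(b), every term involving some $U_j$ is acyclic for $n\gg0$. Only the term of $V$ remains. ∎

The next proposition is the main finiteness statement.

**Proposition 4.3.** *Let $S$ be a connected smooth affinoid, $W\subset U\times S$ an affinoid subdomain, and $B=\mathcal O(W)$. Let $F\in B$ satisfy $|\partial_iF|\le1$. Suppose the critical locus*
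$$C=\{(x,s)\in W: d_xF\in\Lambda\}$$
*is finite over $S$. Make $B$ a right $D_n(U)$-module by (2), with $F$ in place of $f$. Then, for $n\gg0$,*
$$\Psi_n=B\otimes_{D_n(U)}N_n(U)$$
*is a finite projective $\mathcal O(S)$-module. For each $s\in S$ and $n\gg0$, its fibre at $s$ is $\Phi_n(W_s,F_s)$.*

*Proof.* For $n\gg0$, the right action on $B$ is defined, contractive and $\mathcal O(S)$-linear, and it satisfies (3).

*Finite generation.* Put $\gamma_j=g_j(x,d_xF)$. Choose $e_1,\dots,e_l\in B$ generating $B/(\gamma_1,\dots,\gamma_r)$ over $\mathcal O(S)$. By (3) and Lemma 2.1(a), there is $R\ge1$ such that, for all $n\gg0$, every $b\in B$ can be written
$$b=\sum a_ie_i+\sum b_j\cdot g_j^{(n)},$$
with $a_i\in\mathcal O(S)$ and $b_j\in B$ of norm at most $R\|b\|$. Iterating $k$ times gives
$$b=\sum_{|w|<k}\sum_ia_{w,i}\,(e_i\cdot w)+\sum_{|w|=k}b_w\cdot w.\tag{4}$$
Here $w$ runs over words in the $g_j^{(n)}$, and all coefficients have norm at most $R^k\|b\|$.

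Choose $c$ with $R|c|<1$, and fix $n$ large enough for Lemma 3.1. Let $v_1,\dots,v_m$ generate $N_n(U)$. By that lemma and the open mapping theorem, for $|w|=k$ we have
$$wv_\mu=\sum_\nu P_{w\mu\nu}v_\nu,\qquad\|P_{w\mu\nu}\|\le R_n|c|^k,$$
with $R_n$ independent of $k$. Choose $k$ such that $R_n(R|c|)^k\le1/2$.

Let $\mathbf e_\mu$ be the standard basis of $B^m$. Let $\Theta$ be the sum of the following finitely many bounded maps into $B^m$:
$$\mathcal O(S)\ni a\mapsto a\,(e_i\cdot w)\,\mathbf e_\mu\qquad(|w|<k),$$
$$B\ni b\mapsto(b\cdot w)\,\mathbf e_\mu-\sum_\nu(b\cdot P_{w\mu\nu})\,\mathbf e_\nu\qquad(|w|=k).$$
By (4), each $z\in B^m$ is within $\|z\|/2$ of some $\Theta(z')$ with $\|z'\|\le R^k\|z\|$. Hence $\Theta$ is onto.

The surjection $B^m\to\Psi_n$, $b\,\mathbf e_\mu\mapsto b\otimes v_\mu$, kills the images of the maps of the second kind. So the finitely many elements $(e_i\cdot w)\otimes v_\mu$ with $|w|<k$ generate $\Psi_n$ over $\mathcal O(S)$.

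*Projectivity.* A vector field $\tau$ on $S$ lifts to a derivation of $B$ that kills $A$. The operator $\tau-p^{-n}\tau(F)$ commutes with the right action (2). These operators define a connection on $\Psi_n$. A finite module with connection on a smooth affinoid in characteristic zero is projective.

*Fibres.* The fibre at $s$ is $\mathcal O(W_s)\otimes_{D_n(U)}N_n(U)$. By (F3) and Lemma 4.1, this is $\Phi_n(W_s,F_s)$ for $n\gg0$. ∎

## 5. Construction of the cycle

Keep the notation of §4, and assume $\dim\Lambda\le d$. Let $\Lambda^\circ$ be the locus where $\Lambda$ is smooth of dimension $d$. Its connected components are the sets $Z^\circ=Z\cap\Lambda^\circ$, where $Z$ runs over the $d$-dimensional irreducible components of $\Lambda$ [C, §2]. Each $Z^\circ$ is stable under scaling, because $\mathbb G_m$ is connected.

A *test function* at $\lambda\in\Lambda^\circ$ is a germ $f$ at the base point $x$ of $\lambda$ such that the graph of $df$ passes through $\lambda$ and is transversal to $\Lambda$ there.

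Transversality is a Zariski-open condition on the Hessian $H$ of $f$. This condition is non-empty. Indeed, for $0\ne(u,v)\in T_\lambda\Lambda$, the symmetric matrices with $Hu=v$ form an empty set or an affine subspace of codimension $d$, while $\mathbb P(T_\lambda\Lambda)$ has dimension $d-1$. In particular, some $H$ with rational entries works.

For a test function $f$, choose an affinoid neighbourhood $V$ of $x$ with no other critical point, and put
$$\mu_n(f)=\dim\Phi_n(V,f).$$
By Lemma 4.2, changing $V$ changes only finitely many terms of this sequence.

**Proposition 5.1.** *For each $Z$ there is an integer $m_Z(\mathcal N)\ge0$ such that every test function $f$ at a point of $Z^\circ$ satisfies $\mu_n(f)=m_Z(\mathcal N)$ for $n\gg0$.*

*Proof. Step 1: families.* Let $S$ be a connected smooth affinoid and $\sigma:S\to U$ a morphism. Let $F$ be a function on an affinoid subdomain $W_0\subset U\times S$ containing the graph $\Gamma$ of $\sigma$. Suppose each $F_s$ is a test function with base point $\sigma(s)$.

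By transversality, the critical locus $C\to S$ is unramified along the section $\Gamma$. Hence $\Gamma$ is open and closed in $C$. Choose $\chi\in\mathcal O(W_0)$ equal to $0$ on $\Gamma$ and to $1$ on the rest of $C$. On $W=\{|\chi|\le|p|\}$, the critical locus is just $\Gamma$.

Apply Proposition 4.3 on $W$, after rescaling $F$. For any $s,s'\in S$ we obtain
$$\mu_n(F_s)=\mu_n(F_{s'})<\infty\qquad(n\gg0).$$

*Step 2: changing the test function.* Let $f_0,f_1$ be test functions at the same $\lambda$. Then $(1-t)f_0+tf_1$ is a test function for all but finitely many $t$. Remove small open discs around those values from the closed unit disc. This leaves a connected affinoid containing $0$ and $1$. Step 1 gives $\mu_n(f_0)=\mu_n(f_1)$ for $n\gg0$.

*Step 3: moving the point.* For a rational symmetric matrix $H$, let $\Lambda_H\subset\Lambda^\circ$ be the Zariski-open set where $H$ gives transversality. These sets cover $\Lambda^\circ$. For a connected affinoid open $S\subset\Lambda_H$, apply Step 1 to
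$$F=\sum_i\xi_i(s)\bigl(x_i-x_i(s)\bigr)+\tfrac12\sum_{i,j}H_{ij}\bigl(x_i-x_i(s)\bigr)\bigl(x_j-x_j(s)\bigr).$$
Such $S$ form an admissible covering of $\Lambda^\circ$. Since $Z^\circ$ is connected, any two test functions at points of $Z^\circ$ give sequences that agree for $n\gg0$.

*Step 4: changing $n$.* If $f$ is a test function at $\lambda\in Z^\circ$, then $pf$ is one at $p\lambda\in Z^\circ$. Hence, for $n\gg0$,
$$\mu_{n+1}(f)=\mu_{n+1}(pf)=\mu_n(f).\qquad∎$$

Define
$$\mathrm{CC}_U(\mathcal N)=\sum_Zm_Z(\mathcal N)[Z].$$
This cycle does not depend on $\Lambda$. If $\Lambda$ is enlarged, the old components keep their multiplicities, computed at general points. The new components get multiplicity $0$ by Lemma 4.2(a).

The multiplicities are local and independent of coordinates, so $\mathrm{CC}_U(\mathcal N)|_V=\mathrm{CC}_V(\mathcal N)$ for every chart $V\subset U$. For microholonomic $\mathcal N$, these cycles therefore glue to a cycle $\mathrm{CC}(\mathcal N)$ on $T^*X$.

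## 6. Additivity and non-vanishing

Keep $U$ and $\Lambda$ as in §5. Let $\Lambda_1$ be the affinoid $\Lambda\cap\{|\xi_i|\le1\text{ for all }i\}$, and let $\mathbb B^d$ be the closed unit polydisc. Every $Z^\circ$ meets $\Lambda_1$, by scaling. In particular, there are only finitely many components $Z$.

**Lemma 6.1.** *There is $q\in A$ with $|\partial_iq|\le1$ such that*
$$\phi=(\xi_i-\partial_iq)_{i}:\Lambda_1\to\mathbb B^d$$
*is finite.*

*Proof.* A morphism of affinoids is finite exactly when its canonical reduction is finite [BGR, 6.3.5/1]. We denote reductions by a tilde.

Choose a surjection $K\langle t_1,\dots,t_e\rangle\to A$. Choose $k$ with $|p|^k\kappa|x_i|<1$ for all $i$, and put $u_j=t_j^{p^k}$. The reduction $\widetilde Q$ of $Q=\mathcal O(\Lambda_1)$ has dimension at most $d$ and is finite over $\widetilde K[\xi_1,\dots,\xi_d,u_1,\dots,u_e]$.

We now run Nagata's proof of Noether normalisation. If $e>0$, these $d+e$ elements satisfy a non-zero polynomial relation in $\widetilde Q$. After subtracting suitable powers of $u_e$ from the other elements, $u_e$ becomes integral over them. Repeating this $e$ times gives $P_i\in\mathbb Z[u]$ such that $\widetilde Q$ is finite over
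$$\widetilde K[\xi_1-P_1(u),\dots,\xi_d-P_d(u)].$$

Put $q=\sum_l x_lP_l(u)$. Since $|\partial_iu_j|\le|p|^k\kappa$, we have
$$|\partial_iq-P_i(u)|=\Bigl|\sum_lx_l\,\partial_i\bigl(P_l(u)\bigr)\Bigr|<1.$$
So $|\partial_iq|\le1$, and the reduction of $\phi$ is finite. ∎

**Proof of Theorem B(1)–(3).** Take $S=\mathbb B^d$, $W=U\times S$ and
$$F=q+\sum s_ix_i.$$
The critical locus is isomorphic to $\Lambda_1$, and its map to $S$ is $\phi$. So Proposition 4.3 applies.

Put $y_i=p^n\partial_i-\partial_i(q)$. In $B=A\langle s\rangle$, formula (2) gives $1\cdot y^\alpha a=s^\alpha a$. By Lemma 4.1, $B$ is therefore a free right $D_n(U)$-module on the generator $1$. Hence, functorially in $\mathcal N$,
$$\Psi_n\cong N_n(U).\tag{5}$$

The space $\Lambda_1$ is reduced and $\operatorname{char}K=0$, so $\phi$ is étale over a non-empty Zariski-open subset of $\mathbb B^d$. Choose a $K$-point $s$ of that subset and put $f=F_s$.

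The graph of $df$ meets $\Lambda$ exactly in the finite set $\phi^{-1}(s)$. These points lie in $\Lambda^\circ$, and the intersections are transversal. Every $Z$ contains one of them, since $Z\cap\Lambda_1$ has dimension $d$ and so maps onto $\mathbb B^d$.

Extend $K$ to make the critical points rational, and choose disjoint small affinoid neighbourhoods $V_x$ of them. By Lemma 4.2, for $n\gg0$ restriction gives
$$\Phi_n(U,f)\cong\bigoplus_x\Phi_n(V_x,f).\tag{6}$$

(1) Consider a short exact sequence of modules whose characteristic varieties lie in $\Lambda$. By (5) and (F2), the corresponding sequence of modules $\Psi_n$ is exact. Its terms are projective for $n\gg0$, so its fibre at $s$ is exact. By (6), the sequence of the $\Phi_n(V_x,f)$ is a direct summand of that fibre, so it is exact too. Hence every $m_Z$ is additive.

(2) Suppose all $m_Z(\mathcal N)$ vanish. By (6), the fibre of $\Psi_n$ at $s$ is zero for $n\gg0$. Since $\Psi_n$ is finite projective and $\mathbb B^d$ is connected, $\Psi_n=0$. By (5) and (F2), $\mathcal N|_U=0$.

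(3) In a strict chain of coadmissible submodules of $\mathcal N$, each successive quotient is microholonomic. By (1) and (2), each contributes at least $1$ to $|\mathrm{CC}(\mathcal N)|$. This proves the bound. Each chart contributes finitely many components, so the bound is finite when $X$ is quasi-compact. ∎

## 7. Comparison with the classical cycle

**Proof of Theorem B(4).** Let $\mathcal N=E_X\mathcal M$. Choose a chart $U$ on which $\mathcal M$ is associated with a $\mathcal D(U)$-module $M$ with generators $v_1,\dots,v_l$. Give $M$ the good filtration with these generators in degree $0$. Put $G=\operatorname{gr}M$ and $\Lambda=\operatorname{Supp}G$.

*The variety.* Let $g$ be homogeneous of degree $e$ and annihilate $G$. Then $g(x,\partial)v_\mu=\sum Q_{\mu\nu}v_\nu$, with the $Q_{\mu\nu}$ of order less than $e$. Multiplying by $p^{ne}$ shows that $g^{(n)}v_\mu=O(p^n)$ for the quotient norm from $D_n(U)^l$.

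We have $g^{(n)}Pv_\mu=Pg^{(n)}v_\mu+[g^{(n)},P]v_\mu$. So by (1), the operator norm of $g^{(n)}$ on $N_n(U)$ tends to $0$. Thus $\mathrm{Ch}_U(\mathcal N)\subset\Lambda$, and $\mathcal N$ is microholonomic.

*The multiplicities.* Let $Z$ have multiplicity $m$ in the cycle of $G$. Choose $\lambda\in Z^\circ$ at which $G$ is Cohen–Macaulay, as it is at a general point. Let $f$ be a test function at $\lambda$. After extending $K$, shrinking $U$, and rescaling $f$ and $\lambda$, we may assume that $f\in A$ has a single critical point and that $|\partial_if|\le1$.

View $A$ as an $A[\xi]$-module through $\xi_i\mapsto\partial_if$. By transversality, the elements $\xi_i-\partial_if$ generate the maximal ideal of the regular local ring $\mathcal O_{\Lambda,\lambda}$. They are thus a system of parameters for $G_\lambda$, and hence a $G_\lambda$-regular sequence. With the associativity formula for multiplicities, this gives
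$$\mathrm{Tor}_1^{A[\xi]}(A,G)=0,\qquad\dim_K A\otimes_{A[\xi]}G=m.\tag{7}$$

Choose a resolution $L_2\to L_1\to L_0\to M\to0$ by finite filtered free modules whose associated graded sequence is exact. Multiply each basis vector of filtration degree $e$ by $p^{ne}$. Each matrix entry then becomes $g^{(n)}+O(p^n)$, where $g$ is the corresponding entry for $\operatorname{gr}L_\bullet$.

Tensor $L_\bullet$ with the right module $A$ of (2). We obtain a complex of Banach spaces
$$A^{r_2}\xrightarrow{\beta_n}A^{r_1}\xrightarrow{\alpha_n}A^{r_0},\qquad\operatorname{coker}\alpha_n=\Phi_n(U,f).$$
By (3), its differentials converge in norm to those of $A\otimes_{A[\xi]}\operatorname{gr}L_\bullet$. By (7) and Lemma 2.1(b), $\dim\Phi_n(U,f)=m$ for $n\gg0$. Hence $m_Z(\mathcal N)=m$. ∎

**Proof of Theorem A.** The first inequality holds because $E_X$ is exact and faithful. The second inequality and the quasi-compact case follow from Theorem B(3) and (4). In the algebraic case the cycle has finitely many components, because analytification preserves irreducibility [C, §2.3]. ∎

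## 8. Simple modules with long extensions

**Proof of Theorem C.** Let $X=\operatorname{Sp}K\langle x\rangle$, $\theta=x\partial$ and $k=r-1$. Put $m_i=i$ for $1\le i\le r$. Since $p\nmid k$, the Chinese remainder theorem lets us extend this recursively to a strictly increasing sequence of integers with
$$m_i\equiv i\pmod k,\qquad m_{i+r}\equiv m_i\pmod{p^{\,i\,m_{i+k}}}.$$
For $1\le j\le r$, let $\alpha_j=\lim_l m_{j+lr}\in\mathbb Z_p$. Then
$$\alpha_j\equiv m_i\pmod{p^{\,i\,m_{i+k}}}\qquad\text{whenever }i\equiv j\pmod r.\tag{8}$$
No $\alpha_j$ is an integer. Otherwise, for large $i$, the difference $\alpha_j-m_i$ would be a non-zero integer of ordinary absolute value smaller than the modulus in (8).

Put
$$P=\prod_{j=1}^r(\theta+\alpha_j)-p^{-r}x^k,\qquad\mathcal M=\mathcal D_X/\mathcal D_XP.$$
The principal symbol of $P$ is $(x\xi)^r$. So $\mathrm{CC}(\mathcal M)=r[T_X^*X]+r[T_0^*X]$, of total multiplicity $2r$.

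*No non-zero subquotient of $\mathcal M$ is supported at $0$.* The operator $P$ is regular singular at $0$. The Frobenius method factors it in $K[[x]][\theta]$ as a product of operators $\theta+a_j(x)$, where the $a_j(0)$ are the $\alpha_j$ in some order.

Since $\alpha_j\notin\mathbb Z$, the module $K[[x]]\otimes_{\mathcal O_{X,0}}\mathcal M_0$ is an iterated extension of the simple modules $x^{-\alpha_j}K((x))$. These have no $x$-torsion. The claim follows from the faithful flatness of $K[[x]]$ over $\mathcal O_{X,0}$.

*The module $\mathcal M$ is simple.* A non-zero proper coherent submodule would now have rank strictly between $0$ and $r$ on the punctured disc. Restricting to $|x|=1$, we would get a factorisation of $P$ into operators of positive order over $\mathbb F=\operatorname{Frac}K\langle x,x^{-1}\rangle$.

Put $\eta=p\theta$. For the Gauss norm on $\mathbb F$ we have $|\eta(a)|\le|p||a|$. So the Gauss norm on the skew polynomial ring $\mathbb F[\eta]$ is multiplicative, and its reduction is the commutative ring $\widetilde K(x)[\eta]$.

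The monic operator $p^rP$ reduces to $\eta^r-x^k$. A factorisation of $p^rP$, with both factors normalised to norm $1$, would reduce to a factorisation with the same degrees. But $\eta^r-x^k$ is irreducible over $\widetilde K(x)$, because $\gcd(r,k)=1$. Hence $\mathcal M$ is simple.

*The extension has length at least $r$.* Let $\Delta=E_X(\mathcal D_X/\mathcal D_Xx)$. Its cycle is $[T_0^*X]$, so it is simple by Theorem B. The rule $\partial^m\mapsto(-1)^mm!\,x^{-m-1}$ identifies $\Delta(X)$ with the space of polar parts
$$u=\sum_{m\ge1}c_mx^{-m},\qquad|c_m|^{1/m}\to0,$$
where non-negative powers of $x$ are set to zero. Taking kernels on this space, we have $\operatorname{End}\Delta=\ker x=K$ and $\operatorname{Hom}(E_X\mathcal M,\Delta)=\ker P$.

The equation $Pu=0$ reads
$$c_{m+k}=p^r\prod_{j=1}^r(\alpha_j-m)\,c_m\qquad(m\ge1).$$
Choose $c_1,\dots,c_k\in\mathbb Z_p$ arbitrarily and define the remaining $c_m\in\mathbb Z_p$ by this recursion.

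For $m>k$, choose $i\equiv m\pmod k$ with $m_i<m\le m_{i+k}$. Since $m_i\equiv m\pmod k$, the coefficient $c_m$ is divisible by $\prod_j(\alpha_j-m_i)$. By (8),
$$|c_m|\le|p|^{\,i\,m_{i+k}}\le|p|^{\,im}.$$
As $i\to\infty$ with $m$, we get $|c_m|^{1/m}\to0$. Therefore $\dim_K\operatorname{Hom}(E_X\mathcal M,\Delta)=k$.

It follows that $\Delta$ occurs at least $k$ times as a composition factor of $E_X\mathcal M$. At least one further factor must account for the component $T_X^*X$ of the cycle. Hence $\ell(E_X\mathcal M)\ge k+1=r$. ∎

## References

[ABW] K. Ardakov, A. Bode, S. Wadsley, *$\widehat{\mathcal D}$-modules on rigid analytic spaces III: weak holonomicity and operations*, Compos. Math. 157 (2021).

[AW] K. Ardakov, S. Wadsley, *$\widehat{\mathcal D}$-modules on rigid analytic spaces I*, J. reine angew. Math. 747 (2019).

[B1] A. Bode, *Six operations for D-cap-modules on rigid analytic spaces*, arXiv:2110.09398.

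[B2] A. Bode, *Holonomic D-cap-modules on rigid analytic spaces*, arXiv:2512.08838.

[BB] T. Bitoun, A. Bode, *Extending meromorphic connections to coadmissible $\widehat{\mathcal D}$-modules*, J. reine angew. Math. 778 (2021).

[BGR] S. Bosch, U. Güntzer, R. Remmert, *Non-Archimedean Analysis*, Springer, 1984.

[C] B. Conrad, *Irreducible components of rigid spaces*, Ann. Inst. Fourier 49 (1999).

[H1] R. Hallopeau, *Cycle caractéristique pour les D-modules coadmissibles sur une courbe formelle*, arXiv:2302.03959.

[H2] R. Hallopeau, *Characteristic cycles for coadmissible D-modules on smooth rigid analytic curves*, arXiv:2508.08348.

[KS] M. Kashiwara, P. Schapira, *Sheaves on Manifolds*, Springer, 1990.

[R] J. Reichardt, *On D-cap-modules of finite length on rigid analytic spaces*, arXiv:2604.24173.

[ST] P. Schneider, J. Teitelbaum, *Algebras of $p$-adic distributions and admissible representations*, Invent. Math. 153 (2003).

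[W] E. Witten, *Supersymmetry and Morse theory*, J. Differential Geom. 17 (1982).
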